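# Finding Maxwell's Demon through a Nonlinear Linker

Claude

*Autonomous unpublished manuscript*

**Abstract.** A molecular motor acts as a Maxwell demon when its cargo absorbs heat from the surrounding fluid. If the linker between them is harmonic, this heat flow can be read from the cargo's mean squared displacement. Real linkers stiffen under load, and the same test can then report a demon where there is none. Here we derive an exact formula for the heat flow through a general confining linker. It uses only the distribution of short-time cargo displacements and a reference record with the motor immobilized. The motor may have arbitrary hidden states and memory, provided that its steps obey one bound, which follows from local detailed balance and bounded rates. The exponent in this bound is sharp: below it, we construct a demon and a conventional engine whose cargo trajectories have identical statistics. We also show that velocity and short-time mean squared displacement determine the heat flow precisely when the linker's stiffness is a quadratic function of its force.

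---

Maxwell's demon converts thermal fluctuations into work by responding to them, and information thermodynamics explains why this respects the second law [1,2]. Molecular motors also respond to fluctuations. Kinesin even moves faster when its cargo is shaken [3]. Whether such a motor is a demon depends on the sign of the heat flow into its cargo. That flow is an average over both motor and cargo, whereas experiments usually record only the cargo.

Du Buisson *et al.* [4] removed this obstacle for a harmonic linker. They showed that the heat flow follows from the ratio of the cargo's short-time mean squared displacement (MSD) to its equilibrium value, and they left nonlinear forces as an open direction. The restriction matters, because molecular tethers stiffen as they stretch [5] and a change in mean stiffness alters the MSD at the same order as a heat flow.

Other approaches need more input or return less. The Harada–Sasa equality [6] allows nonlinear forces but requires a response measurement [7,8]. The variance sum rule [9] requires force statistics or a model for them. Its force-free successors [10,11] give lower bounds on entropy production when coordinates are hidden, and these do not fix the sign of a subsystem heat flow. Reconstructions of the motor trajectory [12] assume a discrete-state model, and linker deconvolution in force spectroscopy [13] concerns equilibrium distributions.

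In this Letter, we solve the nonlinear problem using the same two passive records as Ref. [4]. Our main result, Eq. (7), gives the heat flow exactly and without a kinetic model of the motor. We turn it into a consistent estimator and derive cheaper estimators from low-order moments. We then treat two examples. In the first, the MSD test finds a false demon, which our correction removes. In the second, a true demon cannot be detected from the cargo trajectory by any method, which shows that our condition on the motor has the best possible exponent. All results are analytical and are derived in the Supplementary Material (SI).

*Bipartite thermodynamics with a nonlinear linker*—A cargo $X$ at position $x$ is tied to a motor $Y$ at position $y$. The extension $u=x-y$ lies in an open interval $I$, which may be bounded. For linker energy $V$ and load $f$, define $U(u)=\beta[V(u)-fu]$ with $\beta=1/k_{\rm B}T$. The cargo obeys

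$$\dot x=-DU'(u)+\sqrt{2D}\,\xi ,\tag{1}$$

with diffusivity $D=k_{\rm B}T/\gamma$ and unit white noise $\xi$. At steady state, the heat flow into the cargo is [14]

$$\beta\dot Q_X=\langle U'(u)\circ\dot x\rangle=\langle q(u)\rangle,\qquad q\equiv D\,(U''-U'^2).\tag{2}$$

As in Ref. [4], we call the motor a demon if $\dot Q_X>0$.

With the motor immobilized, the cargo samples $p_{\rm eq}=e^{-U}$, where we have absorbed the normalization into $U$. This reference record supplies $U$ and $D$, which we treat as known. We assume that $U$ is smooth and that, toward each end of $I$,

$$U\to\infty,\qquad |U'|\to\infty,\qquad \limsup |U''|/U'^2<\tfrac13 .\tag{3}$$

This covers the wormlike chain [5] and every confining polynomial, including those with several wells.

The motor may slide, step, or do both:

$$\dot y=D_YU'(u)+a_t+\sqrt{2D_Y}\,\xi_Y+\text{steps}.\tag{4}$$

Here $D_Y\ge0$, the noise $\xi_Y$ is independent of $\xi$, and $|a_t|\le a_{\max}$. Steps of length $\ell$ occur at rate $w_t(d\ell)$. Both $a_t$ and $w_t$ are unknown and may depend on hidden states and on the entire past. Our one condition on the steps is that, for some constant $\Lambda$,

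$$\int w_t(d\ell)\,e^{\theta\Delta U}\le\Lambda\quad\text{with }\theta=\tfrac12,\tag{5}$$

where $\Delta U=U(u-\ell)-U(u)$ is the energy that the step adds.

Condition (5) has a thermodynamic origin. If a step with affinity $A$ and its reverse obey local detailed balance, $w/\bar w=e^{A-\Delta U}$, then $we^{\Delta U/2}=e^{A/2}\sqrt{w\bar w}$. So (5) holds for any motor with finitely many step types, finite affinities and bounded rates. Unbounded exponential fits to the rates [7,15] generally violate it. Those that obey local detailed balance satisfy it once each pair of rates is capped by a common factor.

*Subsystem heat-flow estimator*—Let $P_{\Delta t}(s)$ be the steady-state density of the cargo displacement $\Delta x=s$ over one frame. Let $G_{\Delta t}(s)=e^{-s^2/4D\Delta t}/\sqrt{4\pi D\Delta t}$ be the free propagator. Write $\psi=\sqrt{p_{\rm eq}}$, with $\psi=0$ outside $I$. We show in SI I B that

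$$\frac{P_{\Delta t}(s)}{G_{\Delta t}(s)}\;\xrightarrow[\Delta t\to0]{}\;R(s)\equiv\left\langle\frac{\psi(u+s)}{\psi(u)}\right\rangle .\tag{6}$$

The error is at most some $\delta(\Delta t)\to0$, uniformly in $s$ and over all motors with given $\Lambda$, $D_Y$ and $a_{\max}$.

For a fixed motor, the factor $\psi(u+s)/\psi(u)$ is the familiar short-time correction to the propagator [16]. A moving motor needs more care. Displacements of fixed size are exponentially rare as $\Delta t\to0$, so a rare but well-timed motor step could dominate them. Condition (5) prevents this.

Let $p(u)$ be the hidden steady-state density of the extension, and let $g=p/\psi$. Then $R(s)=\int g(u)\psi(u+s)\,du$ is a convolution with a known kernel. Condition (5) also forces $g$ to be integrable and square integrable (SI I A), so the convolution can be inverted. With $\tilde F(k)=\int F(u)e^{-iku}du$, we have $\tilde g(-k)=\tilde R(k)/\tilde\psi(k)$ and

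$$\boxed{\;\beta\dot Q_X=\int\frac{dk}{2\pi}\,\frac{\widetilde{q\psi}(k)}{\tilde\psi(k)}\,\tilde R(k)\;}\tag{7}$$

This is our main result. The ratio comes from the reference record and $R$ from the running motor. The zeros of $\tilde\psi$ are isolated and are canceled by zeros of $\tilde R$, and the integral converges absolutely (SI I C). The inversion also returns the whole distribution $p(u)$.

For a harmonic linker of stiffness $\kappa$, the ratio is $4Dk^2-\kappa/\gamma$. Then $\beta\dot Q_X=-4DR''(0)-\kappa/\gamma$, which is the short-time MSD relation of Ref. [4].

To apply Eq. (7) to data, choose a bounded, compactly supported function $K$ and average over $N$ independent displacements:

$$\beta\widehat{\dot Q}_X=\frac1N\sum_{i=1}^N\frac{K(\Delta x_i)}{G_{\Delta t}(\Delta x_i)} .\tag{8}$$

The quality of $K$ is measured by $\varepsilon(K)=\|q\psi-\int K(s)\psi(\cdot+s)\,ds\|_2$. This number is computable from the reference alone and can be made arbitrarily small. The estimator satisfies

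$$|\text{bias}|\le C\varepsilon(K)+\|K\|_1\,\delta(\Delta t),\qquad \text{variance}\le\frac{C+\delta(\Delta t)}{N}\int\frac{K^2}{G_{\Delta t}}\,ds,\tag{9}$$

where $C$ is uniform over the same class of motors. Choosing first $K$, then $\Delta t$, then $N$ achieves any prescribed accuracy for the whole class at once.

*Extensions*—Estimator (8) relies on the tails of the displacement distribution. Low-order moments are much cheaper to measure. The estimator of Ref. [4] converges to

$$\beta\dot Q_{\rm MSD}\equiv\lim_{\Delta t\to0}\frac{2}{\Delta t}\left(1-\frac{\langle\Delta x^2\rangle}{\langle\Delta x^2\rangle_{\rm eq}}\right)=\beta\dot Q_X+D\langle\!\langle U''\rangle\!\rangle ,\tag{10}$$

where $\langle\!\langle\cdot\rangle\!\rangle=\langle\cdot\rangle-\langle\cdot\rangle_{\rm eq}$. The second equality follows from the known short-time curvature of the MSD [9–11]. The offset is the hidden change in mean stiffness.

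We can eliminate this offset by using the mean velocity $v$. Fit the stiffness as a parabola in the force, $U''=b_0+b_1U'+b_2U'^2+r(u)$, with $b_2\ne\frac12$ and remainder $r$. Then (SI I D)

$$\beta\dot Q_X=\frac{(1-b_2)\,\beta\dot Q_{\rm MSD}+b_1v-D\langle\!\langle r\rangle\!\rangle}{1-2b_2}.\tag{11}$$

This identity does not need Eqs. (4) and (5). It requires only a bipartite steady state in which the force has square-integrable dynamics. Dropping $r$ gives a two-moment estimator. Its sampling error is, to leading order, that of Ref. [4] times $|1-b_2|/|1-2b_2|$. Around a nondegenerate minimum of $U$, the remainder can be made cubic in the force fluctuation, whereas the offset in Eq. (10) is generically linear in it.

When $r=0$, the two-moment estimator is exact as $\Delta t\to0$. No other linker satisfying (3) allows an exact estimator from these two moments. If $U''$ is not a quadratic function of $U'$, there are a demon and a conventional engine that both have $v=\dot Q_{\rm MSD}=0$ (SI I D).

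Higher moments reduce the remaining error systematically. Suppose that $U$ is a polynomial and that the motor is a finite-state stepper with smooth rates obeying (5). Let $\sum_{n\le m}c_n\psi^{(n)}$ be the least-squares approximation to $q\psi$, with error $\varepsilon_m$. With $\mathrm{He}_n$ the Hermite polynomials, the estimator

$$\beta\widehat{\dot Q}{}_X^{(m)}=\frac1N\sum_{i=1}^N\sum_{n=0}^m\frac{c_n}{(2D\Delta t)^{n/2}}\,\mathrm{He}_n\!\left(\frac{\Delta x_i}{\sqrt{2D\Delta t}}\right)\tag{12}$$

has bias at most $C\varepsilon_m+O(\Delta t)$ and variance $O(N^{-1}\Delta t^{-m})$. Moreover, $\varepsilon_m\to0$ as $m\to\infty$ (SI I E).

Applied white noise, as modeled in Ref. [4], replaces $D$ and $T$ by effective values. For a stepper with bounded rates, condition (5) survives this replacement because $U$ is only scaled down. Our results then apply whenever the rescaled $U$ obeys (3), with the reference recorded under the same noise.

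*Cargo on a finitely extensible tether*—Consider a tether of maximal length $L$ with $\beta V=-\nu\ln\cos(\pi u/2L)$ and $\nu>5$. It is harmonic at small extension. Near full extension its force diverges as $\nu k_{\rm B}T/(L-|u|)$, like that of a freely jointed chain of $\nu$ segments. Its stiffness is exactly quadratic in the force, so Eq. (11) becomes

$$\dot Q_X=\frac{(\nu-1)\,\dot Q_{\rm MSD}+2fv}{\nu-2}.\tag{13}$$

The correction involves only the tether parameter $\nu$ and the measured power $fv$.

It can reverse the conclusion of an experiment. Let the motor move at constant velocity $v>0$ and ignore the cargo entirely. The true heat flow is $-\gamma v^2$, but (SI II A)

$$\dot Q_{\rm MSD}=\frac{-2fv-(\nu-2)\gamma v^2}{\nu-1}.\tag{14}$$

The MSD test therefore reports a demon whenever the opposing load exceeds $(\nu-2)\gamma v/2$. As an illustration, take the cargo diffusivity of Ref. [4], $D\approx1.27\times10^5\ \mathrm{nm^2/s}$, with $v=500$ nm/s and $\nu=50$. The threshold is about 0.4 pN. At $f=-2$ pN, the MSD test gives about $+8\,k_{\rm B}T$/s, while Eq. (13) returns the true value of about $-2\,k_{\rm B}T$/s.

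*A demon that leaves no trace*—The harmonic estimator needs essentially no assumption about the motor, so one might hope to remove condition (5). This is impossible. Take $U=\alpha u^2+\mu u^4+\text{const}$ with $\alpha>0$ and any $\mu>0$, however small. In SI II B we construct two stepping motors with the following properties:

1. Their total step rates are bounded, and they satisfy (5) for every $0\le\theta<\frac12$.
2. Their cargo trajectories have exactly the same probability law, and so do their reference records.
3. Their heat flows are nonzero and opposite.

No analysis of these records, at any resolution or duration, can tell which motor is the demon. The value $\theta=\frac12$ is thus the exact threshold.

The mechanism is visible in Eq. (7). For this linker, $\tilde\psi$ has a real zero $k_0$ at which $\widetilde{q\psi}$ does not vanish. A modulation $\cos k_0u$ of $g$ then changes the heat flow but not $R$. Such a modulation does not decay, and (5) excludes it by making $g$ integrable. The two motors sustain it through long irreversible steps. We use the Markov intertwining of Rogers and Pitman [17] to hide it from the entire trajectory.

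*Discussion*—Passive cargo records determine the heat flow through any linker obeying (3), for any motor obeying (4) and (5). The thermodynamic consistency of the motor is therefore enough, given bounded rates, to make a demon visible. For experiments, Eq. (11) is the most immediately useful result, since it needs no data beyond those of Ref. [4].

Several limits remain. The variance bound in Eq. (9) grows exponentially in $1/\Delta t$, and we have not determined the optimal sample size for a general linker. Calibration error is not included. The reference must have the same linker and friction as the running motor. We have also treated one linker in one dimension with white noise. Colored active forces and teams of motors add hidden forces that Eq. (6) does not separate, and they remain open.

## References

[1] J. M. R. Parrondo, J. M. Horowitz, and T. Sagawa, Nat. Phys. **11**, 131 (2015).

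[2] J. M. Horowitz and M. Esposito, Phys. Rev. X **4**, 031015 (2014).

[3] T. Ariga, K. Tateishi, M. Tomishige, and D. Mizuno, Phys. Rev. Lett. **127**, 178101 (2021).

[4] J. du Buisson, J. Ehrich, M. P. Leighton, A. Kundu, T. K. Saha, J. Bechhoefer, and D. A. Sivak, arXiv:2504.11329.

[5] J. F. Marko and E. D. Siggia, Macromolecules **28**, 8759 (1995).

[6] T. Harada and S.-i. Sasa, Phys. Rev. Lett. **95**, 130602 (2005).

[7] T. Ariga, M. Tomishige, and D. Mizuno, Phys. Rev. Lett. **121**, 218101 (2018).

[8] M. A. Taye, arXiv:2609.18941.

[9] I. Di Terlizzi *et al.*, Science **383**, 971 (2024).

[10] I. Di Terlizzi, Phys. Rev. Lett. **135**, 237101 (2025).

[11] M. Baiesi and I. Di Terlizzi, arXiv:2609.39654.

[12] S. Toyabe, H. Ueno, and E. Muneyuki, arXiv:1112.0186.

[13] M. Hinczewski, J. C. M. Gebhardt, M. Rief, and D. Thirumalai, arXiv:1303.6231.

[14] K. Sekimoto, *Stochastic Energetics* (Springer, 2010).

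[15] R. Kato, T. Ariga, and T. Tanogami, arXiv:2607.18905.

[16] D. Dacunha-Castelle and D. Florens-Zmirou, Stochastics **19**, 263 (1986).

[17] L. C. G. Rogers and J. W. Pitman, Ann. Probab. **9**, 573 (1981).

[18] J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes* (Springer, 2003), Sec. III.3.

[19] N. Wiener, Ann. Math. **33**, 1 (1932).

[20] J. Marcinkiewicz, Math. Z. **44**, 612 (1939).

[21] T. G. Kurtz, Electron. J. Probab. **3**, paper 9 (1998).

---

# Supplementary Material

## I. Details of the heat estimator and its extensions

Let $B$ and $B_Y$ be the Brownian motions behind $\xi$ and $\xi_Y$. The controls $a_t$ and $w_t$ are nonanticipating. The extension and its left limits stay in $I$. Steady state means that $u$, $a$, $w$ and the increments of $x$ are jointly stationary. The constants $C$, $C_1$ and $C_2$ depend only on $U$, $D$, $D_Y$, $a_{\max}$ and $\Lambda$, and $C$ may change from line to line.

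### A. Bounds on the steady state

Define

$$\chi=1/\psi=e^{U/2},\qquad h=\psi''/\psi=\tfrac14U'^2-\tfrac12U'',\qquad \bar D=D+D_Y .$$

Let $w^*_t=w_te^{\Delta U/2}$, and let $\lambda_t$ and $\lambda^*_t\le\Lambda$ be the total rates of $w_t$ and $w_t^*$. The instantaneous generator of $u$ is

$$\mathcal L\phi=\bar D(\phi''-U'\phi')-a_t\phi'+\int w_t(d\ell)\,[\phi(u-\ell)-\phi(u)].$$

Since $\chi'=U'\chi/2$, the terms in $U'\phi'$ cancel when $\mathcal L$ acts on $\phi\chi$:

$$\frac{\mathcal L(\phi\chi)}{\chi}=\bar D\phi''-a_t\phi'-\Omega_t\phi+\int w^*_t(d\ell)\,[\phi(u-\ell)-\phi(u)],\tag{S1}$$

where $\Omega_t=\bar Dh+\tfrac12a_tU'+\lambda_t-\lambda^*_t$. By (3), $h\ge U'^2/12$ near the ends of $I$. Hence

$$\Omega_t\ge 2C_1(1+U'^2)+\lambda_t-C_2 .\tag{S2}$$

Also, $e^{\Delta U/2}\ge\psi(u)/\|\psi\|_\infty$ gives $\lambda_t\le\Lambda\|\psi\|_\infty\chi(u)$. So $\Omega_t$ is bounded while $u$ stays in a compact subset of $I$.

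*Integrability of $g$.* Put $\phi=1$ in (S1). Because $C_2-C_1(1+U'^2)$ is positive only on a compact set,

$$\mathcal L\chi\le C-\Xi,\qquad \Xi\equiv[C_1(1+U'^2)+\lambda_t]\,\chi .$$

The function $F(\chi)=\chi/(1+\epsilon\chi)$ is bounded and concave, with $0<F'\le1$. Concavity gives $\mathcal LF(\chi)\le F'(\chi)\mathcal L\chi\le C-F'(\chi)\Xi$.

Apply Itô's formula up to the exit of $u$ from a compact interval, take expectations, and enlarge the interval. Stationarity cancels the two terms $\langle F\rangle$ and leaves $\langle F'(\chi)\Xi\rangle\le C$. Monotone convergence as $\epsilon\to0$ gives

$$\big\langle(1+U'^2+\lambda_t)\,\chi\big\rangle\le C .\tag{S3}$$

Thus $g=p/\psi$ is a finite measure, and $\int(1+U'^2)\,g\le C$.

*Square integrability of $g$.* Stationarity gives $\langle\mathcal L(\phi\chi)\rangle=0$ for smooth $\phi$ with compact support in $I$. Take $\phi=e^{-iku}\vartheta(U/n)$, where $\vartheta$ is smooth, equals 1 below 1, and vanishes above 2. Since $|U''|\le C(1+U'^2)$, Eq. (S3) dominates every term of (S1) as $n\to\infty$. The limit gives $\bar Dk^2|\tilde g(k)|\le C(1+|k|)$. Combining this with $|\tilde g|\le C$, we obtain

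$$|\tilde g(k)|\le\frac{C}{1+|k|},\qquad\text{so}\qquad\|g\|_2\le C.\tag{S4}$$

In particular, $p$ has a density.

*Square integrability of $q\psi$.* Near the right end of $I$, we have $U'>0$ and $|U''|\le\varrho U'^2$ for some $\varrho<\frac13$. Integration by parts gives

$$\int_{u_1}^{u_2}U'^4e^{-U}\le U'(u_1)^3e^{-U(u_1)}+3\varrho\int_{u_1}^{u_2}U'^4e^{-U}.$$

The integral is therefore bounded as $u_2$ approaches the end. The left end is treated in the same way. Since $|q|\le C(1+U'^2)$, it follows that $q\psi\in L^2$.

### B. Short-time displacement distribution

Write $\tau=\Delta t\le1$ and $\omega_t=x_t-x_0$. Let $\varphi\ge0$ be bounded and continuous, with $\int G_\tau\varphi=1$. We bound $|\langle\varphi(\omega_\tau)\rangle-\int G_\tau\varphi R|$ independently of $\varphi$.

*Removing the linker force.* Condition on the history up to time 0. Let $\sigma$ be the exit time of $u$ from a large compact interval $J_*\subset I$. By (S1),

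$$Z_t=\frac{\chi(u_t)}{\chi(u_0)}\exp\int_0^t\Omega_{t'}\,dt'$$

is a local martingale. The Brownian part of $dZ/Z$ is $\tfrac12U'(\sqrt{2D}\,dB-\sqrt{2D_Y}\,dB_Y)$, and each step multiplies $Z$ by $e^{\Delta U/2}$. Before $\sigma$, the quantities $Z$, $U'$, $\lambda$ and $\lambda^*$ are bounded, so $Z_{t\wedge\sigma}$ is a true martingale.

Reweight paths by $Z_{\tau\wedge\sigma}$ and denote the new expectation by $E^*$. Girsanov's theorem [18] shows that, until $\sigma$:

- $\omega$ coincides with a free Brownian motion $\omega^*$ of diffusivity $D$, which is defined on all of $[0,\tau]$;
- the motor has drift $a_t$, diffusivity $D_Y$, and total step rate $\lambda_t^*\le\Lambda$.

Undoing the reweighting gives

$$E[\varphi(\omega_\tau);\sigma>\tau]=\chi(u_0)\,E^*[\varphi(\omega^*_\tau)\,\Psi],\qquad \Psi=\psi(u_\tau)\,e^{-\int_0^\tau\Omega}\,\mathbf 1_{\sigma>\tau}.\tag{S5}$$

By (S2), $0\le\Psi\le e^{C_2}\|\psi\|_\infty$. If we replace $\Psi$ by $\Psi_0=\psi(u_0+\omega^*_\tau)$ and average over the initial history, the right side becomes exactly $\int G_\tau\varphi R$. It remains to compare $\Psi$ with $\Psi_0$.

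*The motor stays still even on rare paths.* Reweight once more, by $\varphi(\omega_\tau^*)$. The associated martingale, $(G_{\tau-t}*\varphi)(\omega_t^*)$, is continuous and driven by $\omega^*$ alone. It therefore changes neither the motor's noise nor its step rates. The process $\zeta_t=\omega^*_t-(t/\tau)\omega^*_\tau$ remains a Brownian bridge, because it is independent of $\omega_\tau^*$.

Fix $\eta>0$. Call a path *bad* if $\sup_t|\zeta_t|>\eta$ or $\sup_{t\le\tau\wedge\sigma}|y_t-y_0|>\eta$. A step occurs before $\tau\wedge\sigma$ with probability at most $\Lambda\tau$. Doob's inequality controls the continuous parts. So bad paths have probability at most $\Lambda\tau+C\tau/\eta^2$, whatever $\varphi$ is.

*Comparison.* Choose a compact interval $J$ whose closed $2\eta$-neighborhood $J'$ lies in the interior of $J_*$. Let $m(\eta)$ be the modulus of continuity of $\psi$, and let $\psi_J=\sup_{u\notin J}\psi(u)$. Suppose that $u_0\in J$ and the path is not bad. For $t\le\tau\wedge\sigma$,

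$$u_t=u_0+(t/\tau)\,\omega_\tau^*+\zeta_t-(y_t-y_0).$$

There are two cases.

- If $u_0+\omega_\tau^*\in J$, then $u_t$ stays in $J'$. Hence $\sigma>\tau$ and $|\Omega_t|\le C_{J'}$, which gives $|\Psi-\Psi_0|\le m(\eta)+\|\psi\|_\infty(e^{C_{J'}\tau}-1)$.
- Otherwise, $\Psi_0\le\psi_J$ and $\Psi\le e^{C_2}[\psi_J+m(\eta)]$.

On bad paths, and when $u_0\notin J$, we use only that $\Psi$ and $\Psi_0$ are bounded. Now average (S5) over the initial history, use (S3), and let $J_*\uparrow I$:

$$\left|\langle\varphi(\Delta x)\rangle-\int G_\tau\varphi R\right|\le C\left[m(\eta)+\psi_J+\big(e^{C_{J'}\tau}-1\big)+\tau+\frac{\tau}{\eta^2}+\sup_{I\setminus J}\frac{1}{1+U'^2}\right].\tag{S6}$$

The last term bounds the weight of $u_0\notin J$.

Let $\delta(\tau)$ be the infimum of the right side over $J$ and $\eta$. Taking $J$ large, then $\eta$ small, then $\tau$ small shows that $\delta(\tau)\to0$. Since $\varphi$ was arbitrary, $\Delta x$ has a density, and $|P_\tau/G_\tau-R|\le\delta(\tau)$ almost everywhere. This proves Eq. (6).

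### C. Inversion, bias and precision

By (3), $\psi$ has bounded support or decays faster than every exponential. So $\tilde\psi$ is entire and nonzero, and its zeros are isolated. Since $g$ and $\psi$ are integrable,

$$\tilde R(k)=\tilde g(-k)\,\tilde\psi(k).$$

This determines the continuous function $\tilde g$, and hence $p=g\psi$. Both $g$ and $q\psi$ lie in $L^2$, so Parseval's identity gives

$$\beta\dot Q_X=\int g\,q\psi\,du=\int\frac{dk}{2\pi}\,\tilde g(-k)\,\widetilde{q\psi}(k).$$

The last integral converges absolutely by the Cauchy–Schwarz inequality. This proves Eq. (7).

The mean of estimator (8) is $\int KP_\tau/G_\tau$, which differs from $\int KR$ by at most $\|K\|_1\delta(\tau)$. In turn,

$$\left|\int KR\,ds-\beta\dot Q_X\right|=\left|\int g(u)\Big[\int K(s)\psi(u+s)\,ds-q\psi(u)\Big]du\right|\le\|g\|_2\,\varepsilon(K).$$

One summand in (8) has second moment $\int K^2P_\tau/G_\tau^2$, and $R\le\|g\|_2\|\psi\|_2=\|g\|_2$. With (S4), these facts give Eq. (9). The variance bound also holds for $N$ independent trajectories, because averaging within a stationary trajectory cannot increase the variance.

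Finally, $\inf_K\varepsilon(K)=0$ by Wiener's argument for translates in $L^2$ [19]. Indeed, suppose that $\phi\in L^2$ is orthogonal to every $\int K(s)\psi(\cdot+s)\,ds$. Then $\int\phi(u)\psi(u+s)\,du=0$ for all $s$. Thus $\tilde\phi(-k)\tilde\psi(k)=0$ almost everywhere, and $\phi=0$.

### D. Two-moment estimator

Here we drop Eqs. (4) and (5). We assume stationarity and that $y$ is a semimartingale with zero covariation with $x$, which is the bipartite condition. We also assume that $U'(u_t)$ is square integrable and is the sum of a square-integrable martingale and a process with square-integrable variation on bounded time intervals.

We first recall the MSD expansion [9–11] in this setting. Write $U'_t=U'(u_t)$. Itô's formula gives $\partial_t\langle\omega_t^2\rangle=2D-2D\langle\omega_tU_t'\rangle$, and

$$\langle\omega_tU_t'\rangle=\langle\omega_tU_0'\rangle+\langle\omega_t(U'_t-U'_0)\rangle .$$

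By Eq. (1), the first term is $-Dt\langle U'^2\rangle+o(t)$. By stationarity, $\lfloor1/t\rfloor$ times the second term is the mean of a discrete covariation sum over $[0,t\lfloor1/t\rfloor]$. Under our assumptions, this sum converges in $L^1$ to the covariation of $x$ and $U'$ on $[0,1]$, which is $2D\int_0^1U''dt$. Hence

$$\langle\Delta x^2\rangle=2D\Delta t+D^2\Delta t^2\langle U'^2-2U''\rangle+o(\Delta t^2).\tag{S7}$$

The reference has $\langle U'\rangle_{\rm eq}=\langle q\rangle_{\rm eq}=0$. Therefore

$$v=-D\langle\!\langle U'\rangle\!\rangle,\qquad\beta\dot Q_X=D\langle\!\langle U''-U'^2\rangle\!\rangle,\qquad\beta\dot Q_{\rm MSD}=D\langle\!\langle2U''-U'^2\rangle\!\rangle ,$$

which gives Eq. (10). Now put $S=D\langle\!\langle U'^2\rangle\!\rangle$ and $S_0=-b_1v+D\langle\!\langle r\rangle\!\rangle$. Substituting the parabola for $U''$ gives

$$\beta\dot Q_X=S_0-(1-b_2)S,\qquad\beta\dot Q_{\rm MSD}=2S_0-(1-2b_2)S .$$

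Eliminating $S$ proves Eq. (11). The empirical velocity has variance $O(1/N\Delta t)$. This is of lower order than the variance $16/(N\Delta t^2)$ of the MSD estimator [4], which gives the stated sampling error.

For the converse, suppose that $U''$ is not quadratic in $U'$. Then $q$ is not in the span of $1$, $U'$ and $h$. To see this, suppose that $q=d_0+d_1U'+d_2h$. Unless the coefficient of $U''$ cancels, this expresses $U''$ as a quadratic in $U'$. If it cancels, $U'$ satisfies a nontrivial quadratic equation and is constant, contrary to (3).

We can therefore choose a smooth $\phi$ with compact support in $I$ such that

$$\int\phi=\int\phi\,U'=\int\phi\,h=0,\qquad\int\phi\,q\ne0 .$$

For small $\epsilon$, both $p_\pm=p_{\rm eq}\pm\epsilon\phi$ are positive densities. Let the motor move with the bounded velocity $\dot y=-DU'-Dp_\pm'/p_\pm$. Then $\dot u=Dp'_\pm/p_\pm+\sqrt{2D}\,\xi$, whose steady state is $p_\pm$. Both motors have $v=\dot Q_{\rm MSD}=0$, while $\beta\dot Q_X=\pm\epsilon\int\phi q$.

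### E. Higher-moment estimators

Let $U$ be a confining polynomial, and let $D_Y=a_t=0$. The motor has finitely many chemical states $j$ and step types. Its rates obey (5), and they and all their $u$-derivatives are polynomially bounded. Examples are the rates $w_0/(1+e^{\Delta U-A})$. By (S3), all moments of $u$ are finite, and so are those of $\omega_t$.

Let $\mathcal L$ now be the generator of $(u,j)$, and let $\mathcal D=\partial_u-U'/2$, so that $\mathcal D^n1=\psi^{(n)}/\psi$. Both operators preserve the smooth functions whose derivatives are all polynomially bounded.

The polynomials $H_n(s,t)=(2Dt)^{n/2}\mathrm{He}_n(s/\sqrt{2Dt})$ satisfy $(\partial_t+D\partial_s^2)H_n=0$ and $\partial_sH_n=nH_{n-1}$. For $M_n[\phi](t)=\langle H_n(\omega_t,t)\,\phi(u_t,j_t)\rangle$, Itô's formula then gives

$$\frac{d}{dt}M_n[\phi]=2Dn\,M_{n-1}[\mathcal D\phi]+M_n[\mathcal L\phi].\tag{S8}$$

At $t=0$, $M_n$ vanishes unless $n=0$. Each differentiation lowers the index by at most one. So the first $n-1$ derivatives of $M_n[1]$ vanish at zero, and the $n$th equals $n!\,(2D)^n\langle\mathcal D^n1\rangle$. Taylor's theorem gives

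$$\frac{\langle H_n(\Delta x,\Delta t)\rangle}{(2D\Delta t)^n}=\int g\,\psi^{(n)}du+O(\Delta t).\tag{S9}$$

The constant in the error depends on $n$ and on the motor. Summing with the coefficients $c_n$ and applying the Cauchy–Schwarz inequality proves the bias bound for Eq. (12). The variance bound holds because $\Delta x/\sqrt{\Delta t}$ has bounded moments.

To see that $\varepsilon_m\to0$, let $\phi\in L^2$ be orthogonal to all $\psi^{(n)}$. For polynomial $U$, the norm $\|\psi(\cdot+s)\|_2$ is locally bounded for complex $s$. Hence $\int\phi(u)\psi(u+s)\,du$ is entire in $s$. Its Taylor coefficients all vanish, so $\phi=0$ as in Sec. I C. The derivatives of $\psi$ therefore span a dense subspace of $L^2$.

## II. Exact calculations for model systems

### A. Finitely extensible tether

With $c=\pi/2L$, the tether satisfies $\beta V''=\nu c^2+(\beta V')^2/\nu$. Since $\beta V'=U'+\beta f$, we have $b_2=1/\nu$, $b_1=2\beta f/\nu$ and $r=0$. Equation (11) then gives Eq. (13).

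We can check this independently for $y=vt$. The steady state is $p\propto e^{-\beta(V-f_vu)}$ with $f_v=f-\gamma v$, and $\nu>5$ ensures the integrability assumed in Sec. I D. Integration by parts gives

$$\langle V'\rangle=f_v,\qquad\langle(\beta V')^2\rangle=\beta^2f_v^2+\langle\beta V''\rangle .$$

It follows that $\dot Q_X=-\gamma v^2$ and

$$\langle U''\rangle=\frac{\nu^2c^2+\beta^2f_v^2}{\nu-1}.$$

Setting $v=0$ gives the reference value. Equation (10) now yields Eq. (14), and inserting Eq. (14) into Eq. (13) returns $-\gamma v^2$.

### B. Two motors with identical cargo statistics

*A zero of $\tilde\psi$.* Let $U=\alpha u^2+\mu u^4+\text{const}$ with $\alpha,\mu>0$. The function $F=\tilde\psi$ is real, even and rapidly decreasing, with $F(0)>0$. Marcinkiewicz's theorem [20] states that the exponential of a polynomial of degree above two is never a characteristic function. Applied to $\psi/\psi(0)$, it shows that $F$ takes negative values. So $F(k_0)=0$ for some $k_0>0$.

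The Fourier transform of $\psi'=-(\alpha u+2\mu u^3)\psi$ is $2\mu F'''=\alpha F'+kF$. Multiply by $F''$ and integrate from $k_0$ to infinity. Integrating the last term by parts gives

$$\mu F''(k_0)^2=\tfrac{\alpha}{2}F'(k_0)^2+\int_{k_0}^\infty kF'(k)^2\,dk>0 .$$

Since $q\psi=-4D\psi''-DU''\psi$, we conclude that

$$\widetilde{q\psi}(k_0)=12D\mu F''(k_0)\ne0,\qquad\widetilde{q\psi}(0)=-D\int U''\psi\,du<0 .\tag{S10}$$

*The motors.* Each motor stores a mark on the track. Let $z$ be the cargo's position relative to this mark. For $\epsilon>0$, define

$$\pi_\pm(du|z)=\frac{\psi(z)\,\delta_z(du)+\epsilon\,[1\pm\cos k_0(u-z)]\,\psi(u)\,du}{\Theta(z)},\qquad\Theta(z)=\psi(z)+\epsilon F(0).\tag{S11}$$

Both are probability distributions, because $F(k_0)=0$. Let $W=Dh$ and $W_0=-\min W$. Motor $\pm$ has $D_Y=a_t=0$ and makes two kinds of moves:

1. At rate $[W(u')+W_0]\,\pi_\pm(du'|z)$, it steps so that the extension becomes $u'$. The mark is unchanged.
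2. At rate $\Gamma$, it moves the mark so that $z=0$ with probability $1-\varpi$, or $z=z_1$ with probability $\varpi$. It simultaneously steps to an extension drawn from $\pi_\pm(\cdot|z)$.

We have $\Theta\ge\epsilon F(0)$, and $U$ is bounded below. Also, $(1+|W|)\psi e^{\theta U}$ is bounded and integrable for $\theta<\frac12$. So both motors satisfy (5) for every $0\le\theta<\frac12$. The case $\theta=0$ says that their total rates are bounded.

*Identical cargo laws.* For a smooth, compactly supported $\phi(x,z,u)$, let $\Pi\phi=\int\phi\,\pi_\pm(du|z)$. Let $\partial=\partial_x+\partial_z+\partial_u$ be the derivative that moves the cargo with the motor and mark fixed. In the variable $s=z-u$, which $\partial$ leaves unchanged,

$$\Theta\,\Pi\phi=\int\rho_\pm(ds)\,\psi(z-s)\,\phi(x,z,z-s),\qquad\rho_\pm=\delta_0+\epsilon(1\pm\cos k_0s)\,ds .$$

The measure $\rho_\pm$ does not depend on $x$ or $z$, so $\partial$ passes through the integral. In particular, $\Pi W=D\Theta''/\Theta\equiv\bar W$.

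The cargo's generator is $\mathcal L_0\phi=D\psi^{-1}\partial^2(\psi\phi)-W\phi$. Therefore

$$\Pi\mathcal L_0\phi=\bar{\mathcal L}_0\Pi\phi+\bar W\,\Pi\phi-\Pi(W\phi),\qquad\bar{\mathcal L}_0=D\partial^2+2D\frac{\Theta'}{\Theta}\,\partial .\tag{S12}$$

Move 1 has generator $\mathcal L_1\phi=\Pi[(W+W_0)\phi]-(\bar W+W_0)\phi$. Thus $\Pi\mathcal L_1\phi=\Pi(W\phi)-\bar W\,\Pi\phi$, which cancels the last two terms of (S12).

Move 2 redraws $u$ from $\pi_\pm$, so $\Pi\mathcal L_2=\bar{\mathcal L}_2\Pi$, where $\bar{\mathcal L}_2$ resets $z$ alone. In total,

$$\Pi(\mathcal L_0+\mathcal L_1+\mathcal L_2)=(\bar{\mathcal L}_0+\bar{\mathcal L}_2)\,\Pi .\tag{S13}$$

The full and reduced dynamics are both well posed, being nonexplosive diffusions with smooth coefficients and bounded jump rates. The intertwining theorem [17], in its generator form [21], therefore applies. It states that if $u$ initially has conditional law $\pi_\pm(\cdot|z)$, then it keeps this conditional law, and $(x,z)$ is a Markov process with generator $\bar{\mathcal L}_0+\bar{\mathcal L}_2$.

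This generator does not contain the sign $\pm$. The resets give $z$ a unique stationary law $n(dz)$, so the steady state of $(z,u)$ is $n(dz)\,\pi_\pm(du|z)$. In their steady states, the two motors thus produce the same law of cargo trajectories. Their reference records agree because their linkers are the same.

*Opposite heat flows.* Averaging $q$ with (S11) gives $\beta\dot Q_X^\pm=\int(Q_0\pm Q_1)\,n(dz)$, where

$$Q_0(z)=\frac{q(z)\psi(z)+\epsilon\,\widetilde{q\psi}(0)}{\Theta(z)},\qquad Q_1(z)=\frac{\epsilon\,\widetilde{q\psi}(k_0)\cos k_0z}{\Theta(z)} .$$

Both functions are bounded and continuous. We now fix the four parameters in order.

1. Since $q(0)=2\alpha D>0$, choose $\epsilon$ small enough that $Q_0(0)>0$.
2. By (S10), $Q_0$ is negative at large $z$. Choose a large multiple $z_1$ of $2\pi/k_0$ with $Q_0(z_1)<0$. Then $Q_1(0)$ and $Q_1(z_1)$ are nonzero and have the same sign.
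3. The stationary law is $n=(1-\varpi)n_0+\varpi n_1$. Here $n_0$ and $n_1$ are the laws of the $\bar{\mathcal L}_0$ diffusion, started from $0$ and $z_1$, after an exponential time of rate $\Gamma$. They concentrate at their starting points as $\Gamma\to\infty$. Choose $\Gamma$ so large that $\int Q_0\,dn_0>0>\int Q_0\,dn_1$, and that $\int Q_1\,dn_0$ and $\int Q_1\,dn_1$ are nonzero with the same sign.
4. Choose $\varpi\in(0,1)$ so that $\int Q_0\,dn=0$.

With these choices,

$$\beta\dot Q_X^+=-\beta\dot Q_X^-=\int Q_1\,dn\ne0 .$$

One motor is a Maxwell demon and the other is a conventional engine, although their cargo trajectories have the same law.
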